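\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Lower Bounds on the Decoding Delay of Rate-1/2 Complex Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das and Rajan (IEEE Trans. Inform. Theory, 2012) constructed rate-$1/2$ scaled Complex Orthogonal Designs (CODs) for $n$ transmit antennas with decoding delay $\nu(n)$, a number between $2^{n/2-1}$ and $2^{(n+1)/2}$, and conjectured that this delay is minimal. Exponential lower bounds have been available only for special combinatorial families, such as balanced CODs. In this paper, we show that every design of rate at least $1/2$, with arbitrary linear processing, has delay at least $2^{n/2-O(\log^2 n)}$. This determines the exponential growth rate of the minimum delay. For every rate-$1/2$ COD without linear processing we obtain the bound $2^{n/2-1}$, which equals $\nu(n)$ when $8$ divides $n$. For conjugation-separated CODs with $n\ge10$ we obtain $2^{n/2}$, which is attained for even $n$. The conjectured value $\nu(n)$ is established for all $n$ in a class of linear-processing designs that contains the Das--Rajan codes and all balanced CODs. The main tool is the entropy produced by a random walk attached to the design. As a byproduct, the rate of a design with linear processing is shown to be at most $\frac12+\frac1n$, which determines the maximal rate for every even $n$.
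\end{abstract}

\section{Introduction and Preliminaries}
\label{sec1}

The name ``orthogonal design'' is used for several nested classes of matrices. The distinction matters for lower bounds, so we fix the terms first.

\begin{defn}
A $[p,n,k]$ \emph{linear-processing complex orthogonal design} (LPCOD) is a $p\times n$ matrix $G$ whose entries are complex linear combinations of $x_1,\dots,x_k$ and their conjugates, such that $G^HG=(|x_1|^2+\cdots+|x_k|^2)I_n$. Its \emph{rate} is $k/p$ and its \emph{decoding delay} is $p$. It is a \emph{COD} if every nonzero entry is $\pm x_l$ or $\pm x_l^*$, and a \emph{scaled COD} if this holds after some columns are multiplied by $\sqrt2$. A COD is \emph{conjugation-separated} if no row contains both a conjugated and an unconjugated variable.
\end{defn}

Throughout, $n\ge2$. By the Hurwitz--Radon theorem \cite{Sha}, $\mathbb{R}^m$ carries $n-1$ pairwise anticommuting skew-symmetric matrices with square $-I$ if and only if $m$ is a multiple of $\nu(n)$, where
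\begin{equation}
\label{nu}
\log_2\nu(n)-\tfrac n2=-1,\,-\tfrac12,\,0,\,\tfrac12,\,0,\,\tfrac12,\,0,\,-\tfrac12
\quad\text{for } n\equiv0,1,\dots,7 \pmod 8 .
\end{equation}

Liang \cite{Lia} showed that the maximal rate of a COD is $\frac12+\frac1{2\lceil n/2\rceil}$. Adams, Karst and Pollack \cite{AKP} showed that this rate forces a delay of order at least $2^n/\sqrt n$. Rate $1/2$ is much cheaper. The codes $TJC_n$ of Tarokh, Jafarkhani and Calderbank \cite{TJC} have delay $2\nu(n)$, and Das and Rajan halved this.

\begin{theorem}[\cite{DR1,DR2}]
\label{thmDR}
There is a rate-$1/2$ scaled COD $(DR)_n$ with $n$ columns and delay $\nu(n)$. For $n=9$, every rate-$1/2$ LPCOD has delay at least $\nu(9)=16$.
\end{theorem}

It is conjectured in \cite{DR1} that no rate-$1/2$ scaled COD has delay below $\nu(n)$. The proof for $n=9$ uses the Hopf--Stiefel condition, which holds automatically once $p\ge2n$, so it cannot give more than a linear bound. Later work has treated restricted families. A \emph{balanced} COD (BCOD) is a conjugation-separated rate-$1/2$ COD with $2m$ columns and exactly $m$ zeros in each row, which satisfies a further skew-symmetry condition.

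\begin{theorem}[Adams et al. \cite{ADK}; Liu, Li and Kan \cite{LLK}]
\label{thmBCOD}
The minimum delay of a BCOD with $2m$ columns is $2^m$.
\end{theorem}

The uniqueness of BCODs is studied in \cite{GLK}, and Li and Kan \cite{LK} classify the CODs that avoid certain $2\times2$ submatrices. We know of no earlier superlinear bound that applies to all rate-$1/2$ CODs, or to all rate-$1/2$ LPCODs. The maximal rate of LPCODs has also been open. For $n\ge3$ the best upper bound has been $3/4$, due to Wang and Xia \cite{WX}, who conjectured that Liang's value remains correct.

Two further classes will be needed. Let $s\in\mathbb{R}^{K}$, $K=2k$, list the real and imaginary parts of the variables. Write the $i$-th column of $G$ as $\sqrt2A_is$ with $A_i\in\mathbb{C}^{p\times K}$, and put $A(v)=\sum_iv_iA_i$ for $v\in\mathbb{C}^n$. At rate $1/2$ these matrices are square.

\begin{defn}
A rate-$1/2$ LPCOD is \emph{nondegenerate} if $A(v)$ is invertible for some $v$. It has a \emph{unitary beam} if $\sqrt2A(v)$ is unitary for some unit vector $v$.
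\end{defn}

A scaled column in which every variable appears once conjugated and once unconjugated is a unitary beam. Hence $TJC_n$ has one, and so does $(DR)_n$ for $n\ge9$. Every BCOD has two columns with complementary zero patterns and opposite conjugations \cite{LLK}, and their normalized sum is a unitary beam.

\emph{Contributions of this paper:} The delay bounds are collected in Table~\ref{tab}.
\begin{itemize}
\item Every LPCOD of rate at least $1/2$ has delay at least $2^{n/2-O(\log^2n)}$ (Theorem~\ref{main}). So no form of linear processing can improve on $(DR)_n$ by more than a factor $n^{O(\log n)}$.
\item Every rate-$1/2$ COD (Theorem~\ref{cod}) and every nondegenerate LPCOD (Theorem~\ref{nondeg}) has delay at least $2^{n/2-1}$. In these classes the conjectured bound holds when $8\mid n$, and it holds within a factor $2\sqrt2$ for all $n$.
\item For $n\ge10$, conjugation separation alone implies the lower bound of Theorem~\ref{thmBCOD} (Theorem~\ref{cod}).
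\item The delay of an LPCOD with a unitary beam is a multiple of $\nu(n)$ (Theorem~\ref{beam}).
\item Every LPCOD has rate at most $\frac12+\frac1n$ (Theorem~\ref{rate}). This proves the Wang--Xia conjecture for even $n$.
\end{itemize}
These results do not settle the conjecture of \cite{DR1} in full. What remains open is stated in Section~\ref{sec5}.

\begin{table}[h]
\caption{Lower bounds on the delay at rate $1/2$}
\label{tab}
\centering
\begin{tabular}{l||l|l}
Class & Lower bound & Comparison with constructions\\ \hline\hline
All LPCODs & $2^{n/2-O(\log^2n)}$ & the exponent $1/2$ is sharp\\
All CODs & $2^{n/2-1}$ & equals $\nu(n)$ if $8\mid n$\\
Nondegenerate LPCODs & $2^{n/2-1}$ & attained if $8\mid n$\\
Conjugation-separated CODs, $n\ge10$ & $2^{n/2}$ & attained for even $n$\\
LPCODs with a unitary beam & $\nu(n)$ & attained for all $n$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec2} proves the main result, Theorem~\ref{main}, and the bound on the rate. Section~\ref{sec3} treats designs without linear processing, and Section~\ref{sec4} treats nondegenerate designs. Section~\ref{sec5} discusses the remaining cases.

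\section{A Lower Bound for All Rate-1/2 Designs}
\label{sec2}

The proof has three steps.\\
STEP 1: A trace identity shows that the matrices of a rate-$1/2$ design nearly anticommute (Subsection~\ref{step1}).\\
STEP 2: The entropy produced by a matrix-valued random walk is bounded from below (Subsection~\ref{step2}).\\
STEP 3: This bound is applied to a walk built from the design (Subsection~\ref{step3}).

Dimension bounds for nearly anticommuting matrices are usually obtained by rounding to an exact representation of a Clifford algebra \cite{Slo,RV}. That requires much smaller errors than STEP 1 provides, which is why we use entropy.

Put $h=n/2$ and $B_i=A_i^T$. The condition on $G^HG$ says that $2s^TA_i^HA_js=\delta_{ij}s^Ts$ for all real $s$. This is equivalent to
\begin{equation}
\label{rel}
A_i^HA_j+B_jB_i^H=\delta_{ij}I_K,\qquad 1\le i,j\le n .
\end{equation}
In particular, $A_i$ and $B_i$ have operator norm at most $1$. For matrices of any size we write
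\[
\tau(Z)=\tfrac1K\tr Z,\qquad \ip{Y}{Z}=\tau(Y^HZ),\qquad \|Z\|^2=\ip ZZ .
\]

\subsection{STEP 1: A trace identity}
\label{step1}

Define
\[
R=\sum_iA_i^HA_i,\qquad S=\sum_iA_iA_i^H,\qquad \Theta_{ij}=A_iB_j+A_jB_i,\qquad\theta=\sum_{i,j}\|\Theta_{ij}\|^2 .
\]
Then $\sum_iB_iB_i^H=R^T=nI-R$ and $\sum_iB_i^HB_i=S^T$. Hence $\tau(R)=\tau(S)=h$, and both $R$ and $S$ lie between $0$ and $nI$. For a COD, $S$ is the diagonal matrix of row weights, so the next lemma is an operator form of the count of nonzero entries used by Liang \cite{Lia}.

\begin{lemma}
\label{identity}
For every solution of \eqref{rel},
\[
\|S\|^2+\|R-hI\|^2+\tfrac12\theta=h^2+h .
\]
\end{lemma}
\begin{proof}
By \eqref{rel},
\[
\|S\|^2=\sum_{i,j}\tau(A_j^HA_i\,A_i^HA_j)=h-\sum_{i,j}\ip{A_jB_i}{A_iB_j}.
\]
Expanding the definition of $\theta$ gives
\[
\tfrac12\theta=\sum_{i,j}\|A_iB_j\|^2+\sum_{i,j}\ip{A_jB_i}{A_iB_j}.
\]
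Finally, $\sum_{i,j}\|A_iB_j\|^2=\tau(R(nI-R))=h^2-\|R-hI\|^2$. Adding the first two equations proves the lemma.
\end{proof}

Suppose that $K=p$, and put
\begin{equation}
\label{sigma}
\sigma^2=\|R-hI\|^2+\|S-hI\|^2,\qquad\lambda=1-\sigma^2/n .
\end{equation}
Then $\|S\|^2=h^2+\|S-hI\|^2$, and Lemma~\ref{identity} becomes
\begin{equation}
\label{budget}
\theta=n-2\sigma^2 .
\end{equation}
In particular $\sigma^2\le h$ and $\frac12\le\lambda\le1$.

\subsection{STEP 2: The entropy produced by a walk}
\label{step2}

Let $J_1,\dots,J_n$ be operators on a finite-dimensional Hilbert space. We call them \emph{jumps}. Put
\begin{equation}
\label{gen}
D=\sum_i(J_i^HJ_i+J_iJ_i^H),\qquad
\cL Z=\sum_i(J_iZJ_i^H+J_i^HZJ_i)-\tfrac12(DZ+ZD).
\end{equation}
This is a Lindblad generator \cite{Lin}. It is self-adjoint, it annihilates $I$, and
\begin{equation}
\label{dir}
-\ip Z{\cL Z}=\tfrac12\sum_i\bigl(\|[J_i,Z]\|^2+\|[J_i^H,Z]\|^2\bigr).
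\end{equation}
If $\sum_j\|Z_j\|^2=n$, then Jensen's inequality in an eigenbasis of $\cL$ gives
\begin{equation}
\label{jensen}
\sum_j\ip{Z_j}{e^{t\cL}Z_j}\ge n\exp\Bigl(\frac tn\sum_j\ip{Z_j}{\cL Z_j}\Bigr).
\end{equation}
Expanding $e^{t\cL}$ in powers of the first sum in \eqref{gen} (the Dyson series) gives
\begin{equation}
\label{dyson}
e^{t\cL}Z=\E WZW^H,\qquad
W=e^{-(t-t_m)D/2}P_m\cdots P_2e^{-(t_2-t_1)D/2}P_1e^{-t_1D/2}.
\end{equation}
Here $\mathsf E$ denotes summation over $m\ge0$ and over $P_1,\dots,P_m\in\{J_i,J_i^H\}$, together with integration over $0<t_1<\dots<t_m<t$. It is integration against a positive measure. Since $e^{t\cL}$ preserves both $I$ and the trace, $\E WW^H=\E W^HW=I$.

A \emph{state} is a positive semidefinite operator $\rho$ of trace one. Its entropy $\Ent(\rho)=-\tr\rho\ln\rho$ is at most the logarithm of the dimension. For $0\le z\le1$ define the increasing convex function
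\[
\phi(z)=\sqrt z\,\ln\frac{1+\sqrt z}{1-\sqrt z}=\sum_{j\ge1}\frac{2z^j}{2j-1},
\qquad\text{so that}\qquad\int_0^1\frac{\phi(z)}z\,dz=4\ln2 .
\]
The next lemma combines the standard formula for entropy production \cite{Spo} with an inequality of Cram\'er--Rao type \cite{Hel}.

\begin{lemma}
\label{entropy}
Let $\rho_0$ be a state, $\rho_t=e^{t\cL}\rho_0$ and $T(t)=\tr\rho_tD$. There is a function $F$ with $0\le F\le T$ such that
\begin{equation}
\label{prod}
\int_0^\infty T\,\phi(F/T)\,dt\le\sup_t\Ent(\rho_t)-\Ent(\rho_0),
\end{equation}
and such that, for each $t$ and all operators $C_1,\dots,C_n$,
\begin{equation}
\label{test}
F(t)\ge\sum_i\Bigl(2\,\mathrm{Re}\tr\rho_t(C_i^HJ_i-J_iC_i^H)-\tr\rho_t(C_i^HC_i+C_iC_i^H)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Work in an orthonormal eigenbasis of $\rho_t$, with eigenvalues $q_a$, and put $\omega_{ab}=\sum_i|(J_i)_{ab}|^2$. Then $T=\sum_{a,b}\omega_{ab}(q_a+q_b)$. Omitting the terms with $q_a=q_b=0$, define
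\[
F=\sum_{a,b}\omega_{ab}\frac{(q_b-q_a)^2}{q_a+q_b}.
\]
Inequality \eqref{test} is obtained by summing
\[
|j|^2\frac{(q_b-q_a)^2}{q_a+q_b}\ge2\,\mathrm{Re}(\bar cj)(q_b-q_a)-|c|^2(q_a+q_b)
\]
over all entries $j=(J_i)_{ab}$ and $c=(C_i)_{ab}$.

For $\eta>0$, the operator $\rho_t+\eta I$ also evolves under $\cL$. Therefore
\[
-\frac d{dt}\tr(\rho_t+\eta I)\ln(\rho_t+\eta I)=\sum_{a,b}\omega_{ab}(q_b-q_a)\ln\frac{q_b+\eta}{q_a+\eta}.
\]
As $\eta\downarrow0$, the right side increases to
\[
\sum_{a,b}\omega_{ab}(q_a+q_b)\,\phi\Bigl(\frac{(q_b-q_a)^2}{(q_a+q_b)^2}\Bigr),
\]
which is at least $T\phi(F/T)$ by convexity. Integrating in $t$ and applying monotone convergence gives \eqref{prod}.
\end{proof}

\subsection{STEP 3: The walk attached to a design}
\label{step3}

Assume \eqref{rel} with $K=p$. Define $2p\times2p$ matrices
\[
J_i=\begin{pmatrix}0&0\\A_i&0\end{pmatrix},\qquad
J_i'=\begin{pmatrix}0&0\\-B_i&0\end{pmatrix},\qquad
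M_i=\begin{pmatrix}B_i^H&0\\0&A_i^H\end{pmatrix}.
\]
For the jumps $J_i$ we have $D=\diag(R,S)$. For the jumps $J_i\oplus J_i'$, each word in \eqref{dyson} has the form $W\oplus W'$, where $W$ is the corresponding word for the $J_i$ alone. Put
\[
V=W\begin{pmatrix}I\\0\end{pmatrix}=\begin{pmatrix}w\\u\end{pmatrix},\qquad
V'=W'\begin{pmatrix}I\\0\end{pmatrix},
\]
where $w$ and $u$ are $p\times p$ matrices. Then
\begin{equation}
\label{marg}
\E V^HV=\E V'^HV'=I,\qquad \E VV^H\le I .
\end{equation}
Define
\[
\Phi(w)=\sum_lA_lwA_l^H,\qquad\Psi(u)=\sum_lA_l^HuB_l,\qquad
m(t)=\E\|\Phi(w)\|^2+\E\|\Psi(u)\|^2 .
\]
We first show that $m(t)$ decays slowly.

\begin{lemma}
\label{corr}
For all $t\ge0$, we have $m(t)\ge h^2e^{-2\lambda t}-n$.
\end{lemma}
\begin{proof}
Let $\cL'$ be the generator of the jumps $J_i\oplus J_i'$, restricted to the lower left $2p\times2p$ block. Thus $e^{t\cL'}Z=\E W'ZW^H$. By \eqref{rel},
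\[
J_j'M_i-M_iJ_j=\begin{pmatrix}0&0\\-\delta_{ij}I&0\end{pmatrix},\qquad
J_j'^HM_i-M_iJ_j^H=\begin{pmatrix}0&-\Theta_{ij}^H\\0&0\end{pmatrix}.
\]
So \eqref{dir} and \eqref{budget} give $-\sum_i\ip{M_i}{\cL'M_i}=\frac12(n+\theta)=n\lambda$. Also $\sum_i\|M_i\|^2=n$. By \eqref{jensen},
\begin{equation}
\label{decay}
\sum_i\ip{e^{t\cL'}M_i}{M_i}\ge ne^{-\lambda t}.
\end{equation}
The generator $\cL'$ maps $\diag(Z_0,Z_1)$ to the block diagonal matrix with blocks
\[
-\sum_jB_j^HZ_1A_j-\tfrac12(S^TZ_0+Z_0R),\qquad
-\sum_jB_jZ_0A_j^H-\tfrac12(R^TZ_1+Z_1S).
\]
Since $B_j=A_j^T$, it commutes with the unitary map $\diag(Z_0,Z_1)\mapsto\diag(Z_1^T,Z_0^T)$. This map fixes $M_i$ and exchanges its two parts $\diag(B_i^H,0)$ and $\diag(0,A_i^H)$. The two parts therefore contribute equally to \eqref{decay}, and
\[
he^{-\lambda t}\le\sum_i\E\ip{V'B_i^HV^H}{M_i}=\E\Bigl\langle V',\sum_iM_iVB_i\Bigr\rangle .
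\]
The blocks of $\sum_iM_iVB_i$ are $\Phi'(w)=\sum_iB_i^HwB_i$ and $\Psi(u)$. As $\E\|V'\|^2=1$, the Cauchy--Schwarz inequality gives
\[
h^2e^{-2\lambda t}\le\E\|\Phi'(w)\|^2+\E\|\Psi(u)\|^2 .
\]
It remains to compare $\Phi'$ with $\Phi$. Applying \eqref{rel} twice,
\begin{align*}
\|\Phi(w)\|^2&=\sum_{i,l}\tau\bigl(w^H(\delta_{il}I-B_lB_i^H)\,w\,(\delta_{il}I-B_iB_l^H)\bigr)\\
&=n\|w\|^2-\ip w{R^Tw}-\ip w{wR^T}+\|\Phi'(w)\|^2\ \ge\ \|\Phi'(w)\|^2-n\|w\|^2 .
\end{align*}
Since $\E\|w\|^2\le1$, the lemma follows.
\end{proof}

Now regard $\mathbb{C}^{2p\times p}$, with the inner product $\ip\cdot\cdot$, as a Hilbert space of dimension $2p^2$. Let the $J_i$ act on it by left multiplication. Let $\rho_0$ be the projection onto the unit vector $\binom I0$, so that $\Ent(\rho_0)=0$. By \eqref{dyson}, $\tr\rho_tO=\E\ip V{OV}$ for every operator $O$ on this space. Let $T$ and $F$ be the functions of Lemma~\ref{entropy} for this walk.

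\begin{lemma}
\label{fisher}
If $n\ge4$, then $T(t)\le h+\sigma$ and $F(t)\ge he^{-2\lambda t}-7-8\sigma$.
\end{lemma}
\begin{proof}
By \eqref{marg},
\[
T-h=\E\ip V{(D-hI)V}\le\bigl(\E\|(D-hI)V\|^2\bigr)^{1/2}\le\|D-hI\|=\sigma .
\]
To bound $F$, we apply \eqref{test} with
\[
C_i\begin{pmatrix}w\\u\end{pmatrix}=\frac1h\begin{pmatrix}0\\\Phi(w)A_i\end{pmatrix}.
\]
The lower block of $C_i^HV$ is zero. By \eqref{rel}, its upper block is
\[
\frac1h\sum_lA_l^HuA_i^HA_l=\frac1h\bigl(A_i^Hu-\Psi(u)B_i^H\bigr).
\]
Writing $\Phi=\Phi(w)$ and $\Psi=\Psi(u)$, we obtain
\begin{align*}
\sum_i\ip{C_iV}{J_iV}&=\frac{\|\Phi\|^2}h, &
\sum_i\ip{J_i^HV}{C_i^HV}&=\frac{\ip u{Su}-\|\Psi\|^2}h,\\
\sum_i\|C_iV\|^2&=\frac{\ip\Phi{\Phi S}}{h^2}, &
\sum_i\|C_i^HV\|^2&=\frac{\ip u{Su}-2\|\Psi\|^2+\ip\Psi{\Psi S^T}}{h^2}.
\end{align*}
Put $\Delta=S-hI$, and note that $\E\ip u{Su}\le2h$. Substituting in \eqref{test},
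\begin{equation}
\label{Fbound}
F\ge\frac mh-4-\frac2h-\frac1{h^2}\Bigl(\E\ip\Phi{\Phi\Delta}+\E\ip\Psi{\Psi\Delta^T}\Bigr).
\end{equation}
The $A_l$ are contractions and $\E w^Hw\le I$. Hence, for any fixed $p\times p$ matrix $Z$,
\[
\E\|\Phi Z\|^2\le n\sum_l\E\|wA_l^HZ\|^2\le n^2\|Z\|^2 .
\]
In the same way $\E\|\Psi Z\|^2\le n^2\|Z\|^2$. Take $Z=I$, $\Delta$ and $\Delta^T$, and use $\|\Delta\|\le\sigma$. By Cauchy--Schwarz, each of the two expectations in \eqref{Fbound} is at most $n^2\sigma=4h^2\sigma$. Thus $F\ge m/h-5-8\sigma$, and Lemma~\ref{corr} completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{main}
There is an absolute constant $c$ such that every $[p,n,k]$ LPCOD with $k/p\ge1/2$ satisfies
\[
\log_2p\ge\frac n2-c\,(\ln n)^2 .
\]
Consequently, the minimum delay of rate-$1/2$ LPCODs is $2^{n/2+O(\log^2n)}$, and the same holds for scaled CODs.
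\end{theorem}
\begin{proof}
Deleting the same columns from every $A_i$ preserves \eqref{rel}, so we may assume that $K=p$. By enlarging $c$, we may also assume that $n\ge200$. Put $\varepsilon=9(1+\sigma)/h$. Since $\sigma^2\le h$, we have $9/h\le\varepsilon<1$.

The power series of $\phi$ shows that $T\phi(F/T)$ increases with $F$ and decreases with $T$. By Lemma~\ref{fisher}, $F/(h+\sigma)\ge e^{-2\lambda t}-\varepsilon$. Hence $T\phi(F/T)\ge h\,\phi(e^{-2\lambda t}-\varepsilon)$ whenever $e^{-2\lambda t}\ge\varepsilon$. Substituting $z=e^{-2\lambda t}-\varepsilon$ in \eqref{prod} gives
\begin{equation}
\label{integral}
\ln(2p^2)\ge\frac h{2\lambda}\int_0^{1-\varepsilon}\frac{\phi(z)}{z+\varepsilon}\,dz .
\end{equation}
The power series also gives $\phi(z)/z\le2-\ln(1-z)$. Therefore
\[
\int_{1-\varepsilon}^1\frac{\phi(z)}z\,dz\le\varepsilon\Bigl(3+\ln\frac1\varepsilon\Bigr),\qquad
\int_0^1\frac{\phi(z)}z\,\frac{\varepsilon}{z+\varepsilon}\,dz\le2\varepsilon\ln\Bigl(1+\frac1\varepsilon\Bigr)+\frac{\pi^2}6\varepsilon .
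\]
So the integral in \eqref{integral} is at least $4\ln2-\varepsilon(5+3\ln n)$. Put $b=9(5+3\ln n)$. Using $n/\lambda\ge n+\sigma^2$ and $2\lambda\ge1$, we conclude that
\[
\ln(2p^2)\ge(n+\sigma^2)\ln2-(1+\sigma)b\ge n\ln2-b-\frac{b^2}{4\ln2}.
\]
This is the required bound. The last statement follows from Theorem~\ref{thmDR} and \eqref{nu}.
\end{proof}

\subsection{Maximal rate of designs with linear processing}

Lemma~\ref{identity} does not assume $K=p$, and it also bounds the rate.

\begin{theorem}
\label{rate}
Every $[p,n,k]$ LPCOD satisfies $k/p\le\frac12+\frac1n$. For even $n$, this is the maximal rate.
\end{theorem}
\begin{proof}
Since $S$ is a $p\times p$ matrix, Cauchy--Schwarz and Lemma~\ref{identity} give
\[
h^2=\tau(S)^2\le\frac pK\|S\|^2\le\frac p{2k}(h^2+h).
\]
This is the stated inequality. For even $n$, the designs of \cite{Lia} attain it.
\end{proof}

\section{Delay-minimality without Linear Processing}
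\label{sec3}

For a COD, the walk can be run on a graph, and the error term in Theorem~\ref{main} reduces to a single bit. The test functions below record zero patterns, a notion introduced for delay bounds in \cite{AKP}.

Let $G$ be a $[p,n,p/2]$ COD. Form a bipartite graph on $2p$ vertices. One side $X$ consists of the $p$ symbols $x_l,x_l^*$, and the other side $Y$ consists of the rows. Join a symbol $x$ to a row $y$ by an edge of colour $i$ if $G(y,i)=\pm x$. Each variable appears exactly once in each column. So there are $hp$ edges, and each vertex has at most one edge of each colour.

Let $\pi_i$ be the indicator function of the vertices that have an edge of colour $i$. Then $d=\sum_i\pi_i$ is the degree, and its mean is $h$. Let $\xi=1$ on $X$ and $\xi=-1$ on $Y$, and put
\[
\chi_i=\xi\,(2\pi_i-1),\qquad\sigma^2=\frac1p\sum_v(d(v)-h)^2,\qquad\lambda=1-\frac{\sigma^2}n .
\]
In this section, $\ip fg$ is the average of $fg$ over the vertices, and $(\cL f)(v)=\sum_{v'\sim v}(f(v')-f(v))$.

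\begin{lemma}
\label{graph}
We have $\frac12\le\lambda\le1$, and the function $U(t)=\sum_i\ip{\chi_i}{e^{t\cL}(\xi\pi_i)}$ satisfies
\[
U(t)\ge he^{-2\lambda t}-\sigma^2\min(t,1/n).
\]
\end{lemma}
\begin{proof}
Suppose that row $y$ contains $\pm x$ in column $i$ and $\pm x'$ in column $j\ne i$. The term $\pm x^*x'$ in the inner product of these columns can be cancelled only by a row that has $\pm x^*$ in column $j$. So the symbol $x$ has no edge of colour $j$. In other words, the two ends of an edge have no second colour in common.

Along an edge $xy$, the function $\chi_j$ changes sign exactly when $\pi_j(x)=\pi_j(y)$. This happens for the colour of the edge and for each colour missing at both ends. The number of such $j$ is therefore $\ell(xy)=n+2-d(x)-d(y)\ge1$. Summing over the edges,
\[
\sum_{xy}\ell(xy)=(n+2)hp-\sum_vd(v)^2=pn\lambda .
\]
Hence $\lambda\ge\frac12$ and $-\sum_j\ip{\chi_j}{\cL\chi_j}=2n\lambda$.

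Now $\xi\pi_i=\frac12(\chi_i+\xi)$, and $\sum_i\chi_i=2\xi(d-h)=(-\cL-n)\xi$ because $\cL\xi=-2d\xi$. Jensen's inequality, as in \eqref{jensen}, gives
\[
U(t)\ge he^{-2\lambda t}+\frac12\int(q-n)e^{-tq}\,d\mu(q),
\]
where $\mu$ is the spectral measure of $-\cL$ at $\xi$. This is a probability measure on $[0,\infty)$ with mean $n$ and variance $2\sigma^2$. The integral is thus unchanged if $e^{-tq}$ is replaced by $e^{-tq}-e^{-tn}$. By convexity, for $q\ge0$,
\[
|e^{-tq}-e^{-tn}|\le|q-n|\,\frac{1-e^{-tn}}n\le|q-n|\min(t,1/n).
\]
The lemma follows.
\end{proof}

\begin{theorem}
\label{cod}
Every rate-$1/2$ COD has delay $p\ge2^{n/2-1}$. If it is conjugation-separated and $n\ge10$, then $p\ge2^{n/2}$.
\end{theorem}
\begin{proof}
For $n\le8$ we have $p\ge n\ge2^{n/2-1}$, and the case $n=9$ follows from Theorem~\ref{thmDR}. Let $n\ge10$.

Let $J_i$ be the $0$--$1$ matrix that moves each vertex of $X$ along its edge of colour $i$, if it has one. On diagonal matrices, the generator \eqref{gen} acts as the graph operator $\cL$. Apply Lemma~\ref{entropy} on $\mathbb{C}^{2p}\otimes\mathbb{C}^{2p}$, with jumps $J_i\otimes I$ and with $\rho_0$ the diagonal state that is uniform on the pairs $(v,v)$. Then $\rho_t$ is the joint law of $(v_t,v_0)$ for the random walk started at a uniformly random vertex. So $T=h$, and $\Ent(\rho_t)-\Ent(\rho_0)$ is the conditional entropy of $v_t$ given $v_0$. Call its supremum $\mathcal H$.

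Since $J_i^HJ_i-J_iJ_i^H=\diag(\xi\pi_i)$, the choice $C_i=(U/h)\,J_i\otimes\diag(\chi_i)$ in \eqref{test} gives $F\ge U^2/h$. Put $\psi(r)=\phi(r^2)$, which is convex on $[-1,1]$. Using the tangent line at $r=e^{-2\lambda t}$ and Lemma~\ref{graph},
\[
T\phi(F/T)\ge h\,\psi(U/h)\ge h\,\psi(e^{-2\lambda t})-\sigma^2\psi'(e^{-2\lambda t})\min(t,1/n).
\]
The first term on the right has integral $n\ln2/(2\lambda)$ over $t\ge0$. For the second, note that $\psi'(e^{-y})=\ln\coth(y/2)+1/\sinh y$. Substituting $y=2\lambda t$ and using $2\lambda\ge1$,
\begin{align*}
\int_0^\infty\psi'(e^{-2\lambda t})\min(t,1/n)\,dt
&\le\frac1{2\lambda n}\int_0^\infty\Bigl(\ln\coth\frac y2+\frac{\min(ny,1)}{\sinh y}\Bigr)dy\\
&\le\frac{c_n}{2\lambda},\qquad\text{where } c_n=\frac{\pi^2/4+1+\ln(2n+1)}n .
\end{align*}
The sequence $c_n+4/n^2$ is decreasing, and at $n=10$ it is less than $0.692<\ln2$. By \eqref{prod},
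\begin{equation}
\label{H}
\mathcal H\ge\frac{n\ln2-c_n\sigma^2}{2\lambda}\ge\frac{(n-\sigma^2)\ln2}{2\lambda}+\frac{2\sigma^2}{\lambda n^2}\ge\frac n2\ln2+\frac{2\sigma^2}{n^2}.
\end{equation}
Since $\mathcal H\le\ln(2p)$, the first assertion follows.

Now let $G$ be conjugation-separated. The unconjugated symbols and rows form one set of vertices, the conjugated ones form another, and no edge joins the two sets. (Zero rows may be put in either.) Let their sizes be $p(1+\beta)$ and $p(1-\beta)$. The walk stays in the set where it starts, so
\[
\mathcal H\le\ln p+\tfrac12(1+\beta)\ln(1+\beta)+\tfrac12(1-\beta)\ln(1-\beta)\le\ln p+\beta^2 .
\]
The function $g$ equal to $1$ on the first set and $-1$ on the second satisfies $\cL g=0$ and $\ip g\xi=-\beta$. Hence the measure $\mu$ in the proof of Lemma~\ref{graph} has mass at least $\beta^2$ at $0$. Its variance then gives $n^2\beta^2\le2\sigma^2$. Comparing with \eqref{H}, we obtain $\ln p\ge\frac n2\ln2$.
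\end{proof}

\begin{example}
No rate-$1/2$ COD for $16$ antennas has delay below $128$, the delay of $(DR)_{16}$. For $10$, $12$, $14$ and $16$ antennas, Theorems~\ref{thmBCOD} and \ref{cod} show that the minimum delay of a conjugation-separated rate-$1/2$ COD is $32$, $64$, $128$ and $256$, respectively.
\end{example}

\section{Delay-minimality for Nondegenerate Designs}
\label{sec4}

When some $A(v)$ is invertible, linear algebra can replace the entropy estimate. Multiplying $G$ on either side by a constant unitary matrix preserves \eqref{rel}, and we use this freely.

\begin{theorem}
\label{nondeg}
Every nondegenerate rate-$1/2$ LPCOD has delay $p\ge2^{n/2-1}$.
\end{theorem}
\begin{proof}
The polynomial $\det A(v)$ is nonzero. After multiplying $G$ on the right by a generic unitary matrix, $A_1$ and $A_2$ are invertible, and so are $B_1$ and $B_2$. For $3\le i,j\le n$, put
\[
L_j=A_1^{-1}A_j,\qquad Q_i=(B_2^H)^{-1}B_i^H,\qquad Z=(B_1B_2^H)^{-1}.
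\]
For $i\ge2$, \eqref{rel} gives $B_i^H=-B_1^{-1}A_i^HA_1$. Hence
\[
B_i^HL_j=-B_1^{-1}A_i^HA_j=B_1^{-1}B_jB_i^H-\delta_{ij}B_1^{-1}.
\]
The case $i=2$ says that $(B_2^H)^{-1}B_1^{-1}B_j=L_j(B_2^H)^{-1}$. Multiplying the cases $i\ge3$ on the left by $(B_2^H)^{-1}$ therefore yields
\[
L_jQ_i-Q_iL_j=\delta_{ij}Z .
\]
For $2\le j\le n$, let $\cE_j$ be the space of $p\times p$ matrices that commute with $L_{j+1},\dots,L_n$. Let $j\ge3$ and $Y,Y'\in\cE_{j-1}$. Then $Y'+Q_jY\in\cE_j$, and its commutator with $L_j$ is $ZY$. Since $Z$ is invertible, the map $(Y,Y')\mapsto Y'+Q_jY$ is injective. So $\dim\cE_j\ge2\dim\cE_{j-1}$. As $I\in\cE_2$, we obtain $p^2=\dim\cE_n\ge2^{n-2}$.
\end{proof}

With a unitary beam, the dependence on $n$ modulo $8$ can be recovered as well. The fact that relation \eqref{wick} below forces the anticommutators to be central is due to J{\o}rgensen, Schmitt and Werner \cite{JSW}; we include the short argument.

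\begin{theorem}
\label{beam}
The delay of a rate-$1/2$ LPCOD with a unitary beam is a multiple of $\nu(n)$. The minimum delay in this class is exactly $\nu(n)$.
\end{theorem}
\begin{proof}
Put $E_j=\sqrt2A_j$. After unitary multiplications on both sides, we may assume that $E_1=I$. For $j\ge2$, the case $i=1$ of \eqref{rel} says that $E_j^T=-E_j$. The remaining cases then become
\begin{equation}
\label{wick}
E_i^HE_j+E_jE_i^H=2\delta_{ij}I,\qquad 2\le i,j\le n .
\end{equation}
It follows that $[E_l^H,E_iE_j]=2\delta_{li}E_j-2\delta_{lj}E_i$. So $\Omega_{ij}=E_iE_j+E_jE_i$ commutes with every $E_l^H$, and hence with $\Omega_{ij}^H$. Being normal, $\Omega_{ij}$ has an adjoint that is a polynomial in $\Omega_{ij}$. Therefore $\Omega_{ij}^H$ commutes with every $E_l^H$, which means that $\Omega_{ij}$ commutes with every $E_l$.

Let $\mathcal S$ be the real span of the real and imaginary parts of $E_2,\dots,E_n$. Its elements are real skew-symmetric matrices. They are complex linear combinations of the $E_j$ and $E_j^H$, because $\overline{E_j}=-E_j^H$. So the anticommutator of any two of them is a real symmetric matrix that commutes with all of $\mathcal S$. Thus $\mathbb{R}^p$ is an orthogonal sum of $\mathcal S$-invariant subspaces, on each of which all these anticommutators are scalars.

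Fix one such subspace. By \eqref{wick}, the restrictions of $E_2,\dots,E_n$ to its complexification are linearly independent. Hence the restrictions of the elements of $\mathcal S$ span a real space of dimension at least $n-1$. On this span, the formula $YY'+Y'Y=-2(Y,Y')I$ defines an inner product, since a nonzero real skew-symmetric matrix has nonzero, negative semidefinite square. An orthonormal set of size $n-1$ consists of anticommuting skew-symmetric matrices with square $-I$. By the Hurwitz--Radon theorem, $\nu(n)$ divides the dimension of the subspace, and so it divides $p$.

Conversely, take $E_1=I$ and let $E_2,\dots,E_n$ be such a family on $\mathbb{R}^{\nu(n)}$. This gives a design with a unitary beam and delay $\nu(n)$. For $n\ge9$, so does $(DR)_n$.
\end{proof}

\section{Discussion}
\label{sec5}

The minimum delay at rate $1/2$ grows like $2^{n/2}$ whatever linear processing is allowed, so the codes of Das and Rajan have the optimal exponent. Their delay is exactly minimal among designs with a unitary beam. When $8\mid n$, no COD and no nondegenerate LPCOD has smaller delay. No conjugation-separated COD has smaller delay when $n\ge10$ and $n\not\equiv3,5\pmod8$.

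The natural final statement is that $p\ge\nu(n)$ for every rate-$1/2$ LPCOD, and we have not proved it. For degenerate designs with linear processing we have only Theorem~\ref{main}. Its constant is large, so it is informative only for large $n$. The same applies to degenerate scaled CODs, so the conjecture of \cite{DR1} is also still open as stated. For CODs and for nondegenerate designs, a factor of at most $2\sqrt2$ remains when $8\nmid n$. The proofs of Theorems~\ref{cod} and \ref{nondeg} do not use the signs that cause the periodicity in \eqref{nu}, and closing this gap seems to require them.

Finally, for odd $n$, Theorem~\ref{rate} and \cite{Lia} place the maximal rate of an LPCOD between $\frac12+\frac1{n+1}$ and $\frac12+\frac1n$. For odd $n\ge5$, the exact value remains open.

\end{document}
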